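\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\La}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}

\begin{document}
\title{Blow--up for the Euler equations on logarithmic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the three dimensional incompressible Euler equations on the
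logarithmic lattices of Campolina and Mailybaev, where finite time
singularities have so far been found only numerically. For the original
lattice, whose spacing is the golden mean, we prove that there are smooth
initial conditions whose solution blows up in finite time. The vorticity can
be made to grow as $(T-t)^{-\beta}$ for any $\beta\geq2$, and all Sobolev
norms of order at least $10^{-5}$ diverge. We prove a similar result when the
spacing is the plastic number.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Logarithmic lattices were introduced in \cite{CM18,CM21} to study
singularities and turbulence over a very wide range of scales, see also
\cite{Pik24,OCM25}. The equations of motion are kept in their exact form, and
the wave vectors are restricted to a geometrically spaced grid. Given
$\lambda>1$, let $\Lambda$ be either of the sets
\[
  \{\pm1,\pm\lambda,\pm\lambda^2,\dots\},\qquad
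  \{0,\pm1,\pm\lambda,\pm\lambda^2,\dots\},
\]
and let $\La=\Lambda^3\setminus\{0\}$. Our results hold for both choices. The
Euler equations on $\La$ are
\begin{equation}\label{e:euler}
  \dot u_k=-i\,P_k\sum_{\substack{p+q=k\\ p,q\in\La}}(u_p\cdot q)\,u_q,
  \qquad k\cdot u_k=0,\qquad u_{-k}=\overline{u_k},\qquad k\in\La,
\end{equation}
where $u_k\in\mathbf{C}^3$ and $P_k$ is the orthogonal projection onto
$k^\perp$. Energy and helicity are conserved. We set
\[
  \|u\|_s^2=\sum_{k\in\La}|k|^{2s}|u_k|^2,\qquad
  \omega_{\max}=\sup_{k\in\La}|k\times u_k|,
\]
and we call a solution \emph{smooth} if it is continuous in time with respect
to $\|\cdot\|_s$ for every $s$. We write $X\asymp Y$ if $X/Y$ lies between
two positive constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The golden lattice}

The model was proposed in \cite{CM18} with $\lambda=\ph=\frac{1+\sqrt5}2$.
The simulations there show a chaotic blow--up, with
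$\omega_{\max}\sim(T-t)^{-1}$ and an energy spectrum close to $|k|^{-2.26}$.
The rigorous theory consists of local well--posedness and a
Beale--Kato--Majda criterion \cite{CM21}. To our knowledge, no singular
solution of \eqref{e:euler} has been constructed, for any $\lambda$.

Blow--up is known for several related models. In the dyadic model it follows
from positivity \cite{KP05}. Tao \cite{Tao16} obtained it by designing the
non--linearity. The closest result is due to Miller \cite{Mil23}, who keeps
the Euler non--linearity and chooses a projection under which it reduces to a
dyadic model. For the GOY and Sabra models there is a recent computer assisted
proof by Kim \cite{Kim26}. In \eqref{e:euler} the projection is prescribed,
both polarisations of each mode are free, and for $\lambda=\ph$ the sum has at
least $216$ terms when $k$ is away from the boundary of the lattice. The
recent constructions of singularities in the continuum (see
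\cite{ABC26,Zhe26} and the references therein) do not apply, as solutions of
\eqref{e:euler} do not solve the partial differential equation.

\begin{alphtheorem}\label{t:golden}
Let $\lambda=\ph$. There is $s_*\in(0,10^{-5})$ with the following property.
For every $\beta\geq2$ there are $T<\infty$ and an initial condition with
\[
  |u_k(0)|\leq C\exp\bigl(-c\,|k|^{0.54-1/\beta}\bigr),\qquad k\in\La,
\]
for some $c,C>0$, such that \eqref{e:euler} has a unique smooth solution on
$[0,T)$ and
\begin{equation}\label{e:rates}
  \omega_{\max}(t)\asymp(T-t)^{-\beta},\qquad
  \|u(t)\|_s\asymp(T-t)^{-\beta\frac{s-s_*}{1-s_*}}
  \quad\text{for every }s>s_*.
\end{equation}
\end{alphtheorem}

In particular the rate $(T-t)^{-1}$ seen in the simulations is not the only
possible one, and regularity can be lost far below the Onsager exponent
$\frac13$.

The main step is to find an exact invariant subspace of \eqref{e:euler}
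(Lemma~\ref{l:invariant}). It carries two packets of energy, which lie in two
different planes and take turns in moving each other. One packet is unstable,
and produces a short pulse in an auxiliary mode. The pulse carries a fixed
fraction of the other packet to a higher wave number and then dies out, and
the roles are exchanged. The fractions depend only on the geometry of the
lattice, and they are large enough for the process to accelerate.

The two interactions involved are an \emph{amplifier} and a three--state
version of a \emph{rotor}, in the language of Tao \cite{Tao16}. The idea of a
delayed and abrupt transfer of energy is taken from that paper. Amplification
of tiny seeds placed in the initial condition also drives the blow--up of
Palasek \cite{Pal26} for a shell model. What is new here is that such a
circuit is contained, with no error terms, in \eqref{e:euler}. To control it
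we trap the inactive modes behind barriers that involve only neighbouring
modes, a device used to prove regularity in \cite{MS99,BMR11}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The plastic lattice}

The other two spacings singled out in \cite{CM21} are $\lambda=2$ and the
plastic number $\si\approx1.3247$, which satisfies $\si^3=\si+1$ and
$\si^5=\si^4+1$. The plastic lattice has more interactions than the golden
one, but it contains the same circuit.

\begin{alphtheorem}\label{t:plastic}
Let $\lambda=\si$. There is $s_*\in(0.02,0.03)$ such that for every
$\beta\geq5$ there are $T<\infty$ and an initial condition with
$|u_k(0)|\leq C\exp(-c|k|^{0.24-1/\beta})$ for which \eqref{e:euler} has a
unique smooth solution on $[0,T)$, and this solution satisfies
\eqref{e:rates}.
\end{alphtheorem}

Our initial conditions are special. We prove nothing about the chaotic regime
of \cite{CM18}, and the other spacings, including $\lambda=2$, remain open.

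Section~\ref{s:invariant} contains the construction of the invariant subspace.
In Section~\ref{s:reduced} we prove blow--up for the reduced equations, and in
Section~\ref{s:proofs} we deduce the two theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The invariant subspace lemma}\label{s:invariant}

We look for solutions $u_k=iv_k$ with $v_k\in\R^3$ and $v_{-k}=-v_k$. Then
\eqref{e:euler} reads
\begin{equation}\label{e:v}
  \dot v_k=P_k\sum_{p+q=k}(v_p\cdot q)\,v_q .
\end{equation}
Let $\ell=3$ if $\lambda=\ph$ and $\ell=7$ if $\lambda=\si$, and set
\[
  \Omega=\lambda^\ell,\qquad D=\Omega\operatorname{diag}(-1,-1,1).
\]
Define $a_n,b_n,f_n,g_n\in\La$ for $n=0,1$ by Table~\ref{tab:modes}, and
extend each of the four sequences to $n\geq0$ by the rule
$k_{n+2}=(-1)^nDk_n$. Let $S$ be the set of all these vectors and their
opposites.

\begin{table}[ht]
\[
\begin{array}{c|cc|cc}
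 &\lambda=\ph,\ n=0&\lambda=\ph,\ n=1&\lambda=\si,\ n=0&\lambda=\si,\ n=1\\
\hline
a_n&(1,1,\ph^2)&(-\ph^3,\ph^3,-\ph)&(\si^4,1,\si^5)&(\si^{10},1,\si^8)\\
b_n&(-\ph,-\ph,\ph^4)&(-\ph^5,\ph^5,\ph^2)&(-\si^8,-\si^4,\si^{10})
   &(\si^{15},\si^5,-\si^{12})\\
f_n&(-\ph^2,-\ph^2,\ph^3)&(-\ph^4,\ph^4,\ph^3)&(-\si^9,-\si^5,\si^9)
   &(\si^{14},\si^4,-\si^{13})\\
g_n&(\ph^4,-\ph,-\ph^2)&(\ph^2,-\ph^5,\ph^4)&(-\si^5,\si^4,-\si^{11})
   &(-\si^{12},\si^5,\si^8)
\end{array}
\]
\caption{The wave vectors.}\label{tab:modes}
\end{table}

The identities $\ph^2=\ph+1$, $\si^3=\si+1$ and $\si^5=\si^4+1$ give
\begin{equation}\label{e:triads}
  a_n+f_n=b_n,\qquad b_n+f_n=a_{n+2},\qquad f_n+g_n=\pm a_{n+1}.
\end{equation}
The vectors $a_n$, $b_n$, $f_n$ lie in a plane $\Pi_n$ which contains
$\zeta=(0,0,1)$, and $\Pi_{n+2}=\Pi_n\neq\Pi_{n+1}$. The two planes are
$k_1=\pm k_2$ if $\lambda=\ph$. They are $k_1=\si^4k_2$ and
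$k_1=\si^{10}k_2$ if $\lambda=\si$. We fix unit normals $m_n$ to $\Pi_n$ such
that $m_{n+2}=-m_n$.

\begin{lemma}\label{l:invariant}
There are non--zero vectors $V_n\perp f_n$, $W_n\perp g_n$ and numbers
$\gamma_n,\kappa_n>0$ such that $|V_n|$, $|W_n|$, $\kappa_n$ depend only on
the parity of $n$, $\gamma_{n+2}=\Omega\gamma_n$, and the following holds. Let
$v$ be odd, vanish outside $S$, and satisfy
\begin{equation}\label{e:ansatz}
  v_{a_n}=x_nm_n,\qquad v_{b_n}=y_nm_n,\qquad
  v_{f_n}=z_nV_n,\qquad v_{g_n}=z_nW_n .
\end{equation}
Then $v$ solves \eqref{e:v} if and only if, with
$\omega_n=\sqrt2\,\kappa_n\gamma_n$,
\begin{equation}\label{e:reduced}
\begin{cases}
  \dot x_n=-\gamma_{n-1}z_{n-1}^2-\omega_{n-2}z_{n-2}y_{n-2}-\omega_nz_ny_n,\\
  \dot y_n=\omega_nz_n(x_n+x_{n+2}),\\
  \dot z_n=\gamma_nx_{n+1}z_n,
\end{cases}
\qquad n\geq0,
\end{equation}
where terms with a negative index are absent. The values of $\kappa_0$ and
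$\kappa_1$ are given in Table~\ref{tab:constants}.
\end{lemma}

The proof has two ingredients. We first show that \eqref{e:triads} accounts
for all interactions of the modes in $S$. Then we solve the third triad
in \eqref{e:triads}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The interactions}

\begin{lemma}\label{l:closed}
If $p,q\in S$ and $p+q\in\La$, then $p+q\in S$. Up to signs and order, the
resulting relation is one of \eqref{e:triads}.
\end{lemma}

\begin{proof}
A vanishing sum of three signed powers of $\lambda$ is a multiple of a relation
$1+\lambda^j=\lambda^{j'}$ with $0\leq j<j'$. Such a relation forces
$\lambda^j(\lambda-1)\leq1$, that is $j\leq1$ for $\ph$ and $j\leq4$ for $\si$.
Checking these values leaves only the three identities used in
\eqref{e:triads} (compare \cite[Theorem~1]{CM21}).

Define $d=d(p,q)\in\Z^3$ by $|q_i/p_i|=\lambda^{d_i}$. It follows that
$p_i+q_i$ is zero or a signed power of $\lambda$ exactly in the following
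cases:
\begin{equation}\label{e:rule}
\begin{array}{c|ccc}
 &\text{any signs}&p_iq_i<0&p_iq_i>0\\ \hline
 \lambda=\ph&|d_i|=1&|d_i|\in\{0,2\}&\text{none}\\
 \lambda=\si&|d_i|=1&|d_i|\in\{0,2,3,5\}&|d_i|=4
\end{array}
\end{equation}
Hence, if $p+q$ or $p-q$ belongs to $\La$, then
\begin{itemize}
\item[(i)] $\max_i|d_i|\leq2$ for $\ph$, and $\max_i|d_i|\leq5$ for $\si$;
\item[(ii)] the signs of $p_iq_i$ agree with \eqref{e:rule}, up to one sign
  common to the three coordinates.
\end{itemize}
Moreover, $p+q$ and $p-q$ can both belong to $\La$ only if $|d_i|=1$ for
all $i$.

The set $S$ consists of eight families $\{\pm D^jk:j\geq0\}$, one for each
vector $k$ in Table~\ref{tab:modes}. Conditions (i) and (ii) are unchanged if
$D$ is applied to both vectors. Replacing only $p$ by $D^jp$ subtracts $j\ell$
from each entry of $d$; we call this a shift. Since $\ell$ exceeds the bound
in (i), two vectors of the same family satisfy (i) only if $q=\pm p$, and then
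$p+q\notin\La$. For the same reason, if $d$ has both a non--negative and a
non--positive entry, then every non--trivial shift violates (i).

\begin{table}[ht]
\small
\[
\begin{array}[t]{c|cc}
p,q&\lambda=\ph&\lambda=\si\\ \hline
a_0,b_0&(1,1,2)&(4,4,5)\\
a_0,f_0&(2,2,1)&(5,5,4)\\
b_0,f_0&(1,1,-1)&(1,1,-1)\\
a_1,b_1&(2,2,1)&(5,5,4)\\
a_1,f_1&(1,1,2)&(4,4,5)\\
b_1,f_1&(-1,-1,1)&(-1,-1,1)\\
a_1,f_0&(-1,-1,2)&(-1,5,1)\\
a_1,g_0&(1,-2,1)&(-5,4,3)\\
f_0,g_0&(2,-1,-1)&(-4,-1,2)\\
a_2,f_1&(1,1,-2)&(3,-3,1)\\
a_2,g_1&(-1,2,-1)&(1,-2,-4)\\
f_1,g_1&(-2,1,1)&(-2,1,-5)
\end{array}
\qquad
\begin{array}[t]{c|ll}
p,q&\lambda=\ph&\lambda=\si\\ \hline
a_0,a_1&(3,3,-1)&(6,0,3)\\
a_2,b_1&(2,2,-3)&(4,-2,0)^{---}\\
a_0,g_0&(4,1,0)&(1,4,6)\\
b_0,a_1&(2,2,-3)&(2,-4,-2)^{--+}\\
b_0,b_1&(4,4,-2)&(7,1,2)\\
b_0,f_1&(3,3,-1)&(6,0,3)\\
b_0,g_0&(3,0,-2)&(-3,0,1)^{+--}\\
b_0,g_1&(1,4,0)&(4,1,-2)^{+-+}\\
f_0,b_1&(3,3,-1)&(6,0,3)\\
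f_0,f_1&(2,2,0)^{+-+}&(5,-1,4)^{---}\\
f_0,g_1&(0,3,1)&(3,0,-1)^{+-+}\\
g_0,b_1&(1,4,0)&(10,1,1)\\
g_0,f_1&(0,3,1)&(9,0,2)\\
g_0,g_1&(-2,4,2)&(7,1,-3)\\
a_1,g_1&(-1,2,3)&(2,5,0)^{-++}\\
b_1,g_1&(-3,0,2)&(-3,0,-4)^{-+-}
\end{array}
\]
\caption{The vectors $d(p,q)$. Superscripts are the signs of $p_iq_i$.}
\label{tab:pairs}
\end{table}

Table~\ref{tab:pairs} lists one representative for each of the $28$ pairs of
distinct families. In the right block, the entries without a superscript
violate (i) for every shift. Those with a superscript satisfy (i) only when
unshifted, and then they violate (ii). So these families do not interact.

Every pair in the left block occurs in \eqref{e:triads}. The only non--trivial
shifts that satisfy (i) turn $(a_n,b_n)$ and $(a_n,f_n)$ into $(a_{n+2},b_n)$
and $(a_{n+2},f_n)$, and these pairs occur in \eqref{e:triads} too. Finally,
$|d_i|=1$ for all $i$ only for the pairs $(b_n,f_n)$, whose difference and sum
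are $a_n$ and $a_{n+2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The amplifier}

If $k+p+q=0$, the triad contributes to $\dot v_k$ the term
\begin{equation}\label{e:onetriad}
  -P_k\bigl[(v_p\cdot q)v_q+(v_q\cdot p)v_p\bigr].
\end{equation}
It is classical that a single triad is related to the equations of a rigid
body, and that the mode of intermediate length is unstable, see for instance
\cite{Mof14}. We need a version in which that mode has a prescribed linear
polarisation.

\begin{lemma}\label{l:amplifier}
Let $e+f+g=0$, and let $E,F,G$ be the squared lengths of $e,f,g$. Assume that
$(G-E)(E-F)>0$. Let $m\perp e$ be a unit vector with $\mu:=m\cdot f\neq0$, and
set
\[
  \alpha=f\cdot g=\frac{E-F-G}2,\qquad
  \gamma=|\mu|\sqrt{\frac{(G-E)(E-F)}{FG}},\qquad
  c^2=\frac{F(G-E)}{E\alpha^2(G-F)},
\]
with either sign of $c$. Let
\[
  V=c\Bigl[(e\cdot g)m+\mu\Bigl(e+\frac EFf\Bigr)\Bigr],\qquad
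  W=-\frac{c\mu(E-F)}{F\gamma}\Bigl[(e\cdot f)m-\mu\Bigl(e+\frac EGg\Bigr)\Bigr].
\]
Then $V\perp f$ and $W\perp g$. If $v_e=xm$, $v_f=zV$ and $v_g=zW$, the
contributions of the triad to $\dot v_e$, $\dot v_f$, $\dot v_g$ are
$-\gamma z^2m$, $\gamma xzV$, $\gamma xzW$.
\end{lemma}

\begin{proof}
Since $E$ lies between $F$ and $G$, we have $\alpha<0$ and $c^2>0$. Denote by
$V'$ and $W'$ the two square brackets. We use $m\cdot g=-\mu$ and
\[
  E=-e\cdot f-e\cdot g,\qquad F=-\alpha-e\cdot f,\qquad G=-\alpha-e\cdot g .
\]
These give $V'\cdot f=W'\cdot g=0$ and
\[
  V'\cdot g=-V'\cdot e=\frac{\mu E\alpha}F,\qquad
  W'\cdot e=-W'\cdot f=\frac{\mu E\alpha}G .
\]
Let $v_e=xm$, $v_f=\xi V'$, $v_g=\eta W'$. Since
$F(e\cdot g)-E\alpha=(E-F)(e\cdot f)$ and $P_gf=-P_ge$, the contribution
\eqref{e:onetriad} to $\dot v_g$ is
\[
  -x\xi\mu\,P_g\Bigl[V'-\frac{E\alpha}Fm\Bigr]
  =-x\xi\mu\frac{E-F}F\,P_g\bigl[(e\cdot f)m-\mu e\bigr]
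  =-x\xi\mu\frac{E-F}F\,W'.
\]
Exchanging $f$ and $g$ changes $\mu$ into $-\mu$, so the contribution to
$\dot v_f$ is $-x\eta\mu\frac{G-E}GV'$. Since
$G(e\cdot f)-F(e\cdot g)=\alpha(F-G)$ and $P_e(f+g)=0$, the contribution to
$\dot v_e$ is
\[
  -\xi\eta\,\mu E\alpha\,P_e\Bigl[\frac{W'}F-\frac{V'}G\Bigr]
  =\xi\eta\,\mu\frac{E\alpha^2(G-F)}{FG}\,m .
\]
It remains to substitute $\xi=cz$ and $\eta=-\frac{c\mu(E-F)}{F\gamma}z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:invariant}]
By Lemma~\ref{l:closed}, the right hand side of \eqref{e:v} vanishes outside
$S$, and on $S$ it is the sum of the contributions of the triads
\eqref{e:triads}.

For the third triad we apply Lemma~\ref{l:amplifier} with $f=f_n$, $g=g_n$,
$e=-f_n-g_n=\pm a_{n+1}$ and $m=\pm m_{n+1}$ (same sign). We have $\mu\neq0$
because $f_n\notin\Pi_{n+1}$, and Table~\ref{tab:constants} shows that $E$
lies strictly between $F$ and $G$. This defines $V_n$, $W_n$, $\gamma_n$, and
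gives the terms of \eqref{e:reduced} that contain $\gamma$.

For the first two triads set $\omega_n=V_n\cdot a_n$. Since $V_n\perp f_n$, we
also have $\omega_n=V_n\cdot b_n=V_n\cdot a_{n+2}$. The velocities at $a_n$,
$b_n$, $a_{n+2}$ are normal to $\Pi_n$, which contains all wave vectors of
these two triads. So only advection by $v_{\pm f_n}$ survives. The
contributions to $\dot v_{a_n}$, $\dot v_{b_n}$, $\dot v_{a_{n+2}}$ are
\[
  -\omega_nz_nv_{b_n},\qquad \omega_nz_n(v_{a_n}-v_{a_{n+2}}),\qquad
  \omega_nz_nv_{b_n},
\]
and there is no contribution to $\dot v_{f_n}$. As $m_{n+2}=-m_n$, we obtain
\eqref{e:reduced}.

To compute $\omega_n$, define $\nu$ by $a_n\in\nu\zeta+\R f_n$. Since
$m\perp\zeta$,
\[
  \omega_n=\nu\,V_n\cdot\zeta=c\mu\nu\,\frac{Fe_3+Ef_3}F ,
\]
where $e_3$, $f_3$ are the third coordinates of $e$, $f$. This is not zero, by
Table~\ref{tab:constants}, and we choose the sign of $c$ so that $\omega_n>0$.
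Then $\omega_n=\sqrt2\kappa_n\gamma_n$, with
\begin{equation}\label{e:kappa}
  \kappa_n^2=\frac{2\,\nu^2\,(Fe_3+Ef_3)^2\,G}{E\,(F+G-E)^2\,(G-F)(E-F)} .
\end{equation}
The map $\pm D/\Omega$ is an isometry that preserves both planes and the
vertical axis. The quantities $\kappa_n$, $|V_n|$, $|W_n|$ are homogeneous of
degree $0$ in the wave vectors, and $\gamma_n$ has degree $1$. This gives the
stated dependence on $n$. It also allows us to rescale the vectors when we
evaluate \eqref{e:kappa}, as in Table~\ref{tab:constants}.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|cc|cc}
 &\lambda=\ph,\ n=0&\lambda=\ph,\ n=1&\lambda=\si,\ n=0&\lambda=\si,\ n=1\\
\hline
\text{divided by}&\ph^2&\ph^3&\si^9&\si^{12}\\
e&(-\ph,\ph,-\ph^{-1})&(1,1,-\ph^2)&(\si,\si^{-9},\si^{-1})
  &(-\si^{-1},-\si^{-5},1)\\
f&(-1,-1,\ph)&(-\ph,\ph,1)&(-1,-\si^{-4},1)&(\si^2,\si^{-8},-\si)\\
\nu&\ph&-1&\si^{-2}&\si^{-1}\\
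E&\ph+4&3\ph+4&2.331053&1.629925\\
F&\ph+3&2\ph+3&2.105442&4.845591\\
G&2\ph+5&3\ph+5&3.245122&1.124952\\
Fe_3+Ef_3&2\ph+3&-4\ph-1&3.920404&2.686400\\ \hline
\kappa_n&1.2553&0.500575&2.4346&0.1587\\
\sin^2(\pi\kappa_n)&0.517&0.999997&0.958&0.229
\end{array}
\]
\caption{The constants. Decimal entries are rounded.}\label{tab:constants}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow--up for the reduced system}\label{s:reduced}

We shall see that the $n$-th pulse transfers the fraction
\[
  \rho_n=\sin^2(\pi\kappa_n)
\]
of the amplitude $x_n$ to $x_{n+2}$, while the wave number grows by the factor
$\Omega$. In this section we only assume that $\Omega\rho_n>1$ for both
parities of $n$. Define $h_n\in[0,1)$ by $\rho_n=\Omega^{-h_n}$, and set
\[
  h_-=\min\{h_0,h_1\},\qquad h_+=\max\{h_0,h_1\},\qquad K_n=\Omega^{n/2}.
\]
For $X=(x_n,y_n,z_n)_{n\geq0}$ let
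$|X|_s^2=\sum_nK_n^{2s}(x_n^2+y_n^2+z_n^2)$.

The coefficients of \eqref{e:reduced} are of order $K_n$, and only nearby
indices are coupled. Hence for $s\geq1$ the right hand side is a bounded
quadratic map in the norm $|\cdot|_s$, and its norm is at most
$C_s|X|_1|X|_s$. By the Picard theorem and Gronwall's lemma, an initial
condition with all norms finite has a unique smooth solution on a maximal
interval $[0,T)$, and $|X|_1$ is unbounded if $T<\infty$.

\begin{proposition}\label{p:blowup}
Let $0<\theta<1-h_+$. There is an initial condition with
\[
  |x_n(0)|+|y_n(0)|+|z_n(0)|\leq C\exp\bigl(-cK_n^{1-h_+-\theta}\bigr)
\]
such that $T<\infty$ and, for every $s>h_-$,
\[
  |X(t)|_s\asymp\sup_nK_n^s\bigl(|x_n|+|y_n|+|z_n|\bigr)(t)
  \asymp(T-t)^{-(s-h_-)/\theta}.
\]
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The initial condition}

Set
\[
  A_n=K_n^{-h_n},\qquad r_n=\gamma_nA_{n+1},\qquad
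  \Delta_n=K_n^{-\theta},\qquad L_n=r_n\Delta_n,\qquad \epsilon_n=e^{-L_n}.
\]
These are the expected amplitude of $x_n$, the growth rate of $z_n$, the
duration of the $n$-th stage, the growth exponent and the seed. Notice that
\[
  A_{n+2}=\rho_nA_n,\qquad K_n^{-1}\leq A_n\leq1,\qquad
  L_n\geq cK_n^{1-h_+-\theta}.
\]
For a large integer $N$ we take
\[
  x_N(0)=-A_N,\qquad x_{N+1}(0)=A_{N+1},\qquad
  z_n(0)=\epsilon_n\quad(n\geq N),
\]
and all other components equal to zero. The components of index less than $N$
stay zero, and $z_n>0$ for $n\geq N$.

We use the two thresholds $\delta_n=e^{-n^2}$ and $\eta_n=e^{-n^2/2}$. Until
the end of Lemma~\ref{l:stage}, constants do not depend on $n$ or $N$. We
choose $N\geq10$ so large that $2\sum_{n\geq N}\Delta_n\leq1$ and, for each of
the finitely many constants $C$ met below,
\begin{equation}\label{e:large}
  CK_n^3\delta_{n-2}\leq\eta_n,\qquad CK_n\eta_n\leq2^{-n},\qquad
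  Cn^2\leq L_n\qquad\text{for all }n\geq N .
\end{equation}

Consider the tail energies
\[
  \cE_n=\sum_{j\geq0}\bigl(x_{n+2j}^2+y_{n+2j}^2+z_{n+2j-1}^2\bigr).
\]
By \eqref{e:reduced}, $\dot\cE_n=-2\omega_{n-2}z_{n-2}y_{n-2}x_n$. Thus
$\cE_N$ and $\cE_{N+1}$ are constant, and all components are bounded by $2$.
Moreover, for $n\geq N$ we have $\cE_{n+2}(0)\leq\delta_n^2$, and so
\begin{equation}\label{e:tail}
  \sqrt{\cE_{n+2}(t)}\leq\delta_n+\int_0^t\omega_nz_n|y_n|\,d\tau .
\end{equation}
The next lemma says that one small $z_n$ keeps all later modes at rest.

\begin{lemma}\label{l:quiet}
Let $n\geq N$, $t\leq1$ and $t<T$. If $z_n\leq\delta_n$ on $[0,t]$, then on
$[0,t]$, for every $j\geq n$,
\[
  |y_j|+\sqrt{\cE_{j+2}}\leq CK_j\delta_j,\qquad
  \tfrac12\epsilon_{j+1}\leq z_{j+1}\leq2\epsilon_{j+1}<\delta_{j+1}.
\]
\end{lemma}

\begin{proof}
Assume that $z_j\leq\delta_j$ on $[0,t]$. The first bound follows from
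\eqref{e:tail} and the equation for $y_j$. It implies
\[
  \bigl|\log(z_{j+1}/\epsilon_{j+1})\bigr|
  \leq\gamma_{j+1}\sup_{[0,t]}|x_{j+2}|\leq CK_j^2\delta_j\leq\log2 .
\]
This is the second bound, and we can proceed by induction on $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\subsection{One stage}

\begin{definition}
Let $n\geq N$ and $\chi_n=\sum_{j=N}^{n-1}2^{-j}$. The solution is \emph{ready
for stage $n$} at time $t<T$ if $t\leq2\sum_{j=N}^{n-1}\Delta_j$ and
\begin{itemize}
\item[(R1)] $|\log(z_n/\epsilon_n)|\leq L_n/10$ on $[0,t]$;
\item[(R2)] $|x_n(t)+A_n|\leq\chi_nA_n$ and
  $|x_{n+1}(t)-A_{n+1}|\leq\chi_nA_{n+1}$;
\item[(R3)] $z_j(t)\leq\frac12\delta_je^{t/2}$ and $x_j(t)\leq(1+t)\eta_j$ for
  $N\leq j<n$.
\end{itemize}
\end{definition}

Notice that $\chi_n<\frac1{100}$, that (R1) implies $z_n\leq\delta_n$ on
$[0,t]$, and that the solution is ready for stage $N$ at time $0$. The bound
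on $x_j$ in (R3) is one--sided. It prevents a spent pulse from growing again.

\begin{lemma}\label{l:stage}
If the solution is ready for stage $n$ at time $t$, then it is ready for stage
$n+1$ at some time $t'$ with $\frac12\Delta_n\leq t'-t\leq2\Delta_n$. Moreover,
$\int_t^{t'}\gamma_nz_n\leq4$, and on $[t,t']$
\begin{equation}\label{e:during}
  z_j\leq\delta_j\quad(j\neq n),\qquad
  x_n^2+y_n^2+x_{n+2}^2\asymp A_n^2,\qquad
  x_{n+1}^2+z_n^2\asymp A_{n+1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $x_{n+1}=\varrho\cos\phi$ and $z_n=\varrho\sin\phi$, with $\varrho>0$ and
$\phi\in(0,\pi)$. By (R1) and (R2), $\phi(t)\leq\eta_n$. Let $t'$ be the
supremum of the times $\tau\leq t+2\Delta_n$, $\tau<T$, such that on
$[t,\tau]$
\begin{equation}\label{e:barriers}
  z_j<\delta_j\quad(N\leq j<n),\qquad z_{n+1}<\delta_{n+1},\qquad
  \phi<\pi-\tfrac14\delta_n .
\end{equation}
By (R3) and Lemma~\ref{l:quiet} these inequalities hold at time $t$, and the
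second one holds on $[0,t]$. Hence $t<t'\leq1$. By Lemma~\ref{l:quiet}, applied
with $n+1$, the norm $|X|_1$ is bounded on $[0,t')$. Therefore $t'<T$, and
$z_j\leq\delta_j$ on $[t,t']$ for all $j\neq n$. We now work on $[t,t']$, and
use \eqref{e:large} without further mention.

\emph{Step 1: the pulse.} We have $\dot x_{n+1}=-\gamma_nz_n^2+R$ with
$|R|\leq CK_n\delta_{n-1}$. Hence
\[
  \dot\varrho=R\cos\phi,\qquad
  \dot\phi=\gamma_nz_n\Bigl(1-\frac R{\gamma_n\varrho^2}\Bigr).
\]
The first equation gives
\begin{equation}\label{e:radius}
  |\varrho-x_{n+1}(t)|\leq\eta_n ,
\end{equation}
so that $\varrho/A_{n+1}\in[0.98,1.02]$ and
$|R|/(\gamma_n\varrho^2)\leq\eta_n$. The second equation then shows that
$I(\tau)=\int_t^\tau\gamma_nz_n$ satisfies
\begin{equation}\label{e:area}
  |I-\phi|\leq5\eta_n .
\end{equation}
Let $U=\log\tan(\phi/2)$. Then $z_n=\varrho/\cosh U$ and
$\dot U=\dot\phi/\sin\phi\in[0.9\,r_n,1.1\,r_n]$. By (R1),
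\[
  U(t)=\log\frac{z_n(t)}{\varrho(t)+x_{n+1}(t)}\in[-1.2L_n,-0.8L_n].
\]
The value $\phi=\pi-\frac14\delta_n$ corresponds to a value of $U$ in
$[n^2,n^2+3]$. We conclude that $t'-t<2\Delta_n$, and that
$t'-t\geq\frac12\Delta_n$ if $\phi$ reaches this value. Also,
$z_n\geq\delta_n$ implies $U\geq-n^2-1$. So, if $z_n$ reaches $\delta_n$, the
first time $t''$ at which it does satisfies
\begin{equation}\label{e:short}
  t'-t''\leq Cn^2/r_n .
\end{equation}

\emph{Step 2: the transfer.} The vector $Y=(x_n,y_n,x_{n+2})$ solves
\[
  \dot Y=\sqrt2\,\kappa_n\dot I
  \begin{pmatrix}0&-1&0\\1&0&1\\0&-1&0\end{pmatrix}Y+R',
  \qquad |R'|\leq CK_n\delta_{n-2}.
\]
By Lemma~\ref{l:quiet}, $|y_n(t)|+|x_{n+2}(t)|\leq CK_n\delta_n$. The matrix is
skew--symmetric, so Duhamel's formula gives
\begin{equation}\label{e:rotation}
  \Bigl|Y-x_n(t)\Bigl(\cos^2(\kappa_nI),\ \tfrac1{\sqrt2}\sin(2\kappa_nI),\
  -\sin^2(\kappa_nI)\Bigr)\Bigr|\leq\eta_n .
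\end{equation}
In particular $|Y|\asymp A_n$. Since $x_n(t)<0$, we also get $x_n\leq\eta_n$.

\emph{Step 3: the other barriers are not reached.} For $N\leq j<n$ the
equation for $x_j$ does not contain $z_n$, so
$|\dot x_j|\leq CK_j\delta_{j-2}\leq\eta_j$. Together with (R3) and Step~2,
this gives $x_j(\tau)\leq(1+\tau)\eta_j$ for $N\leq j\leq n$. Hence
$\gamma_jx_{j+1}\leq\frac12$ for $N\leq j<n$, and for these $j$
\[
  z_j(\tau)\leq\tfrac12\delta_je^{\tau/2}<\delta_j .
\]
Next consider $z_{n+1}$. Until $z_n$ reaches $\delta_n$, it is within a factor
$2$ of $\epsilon_{n+1}$, by Lemma~\ref{l:quiet}. Afterwards we use
\eqref{e:short} and the bound $|x_{n+2}|\leq CA_{n+2}$ from Step~2. On the
whole of $[0,t']$ we obtain
\[
  \Bigl|\log\frac{z_{n+1}}{\epsilon_{n+1}}\Bigr|
  \leq\log2+Cn^2\frac{r_{n+1}}{r_n}
  \leq\log2+\frac{Cn^2}{L_n}L_{n+1}\leq\frac{L_{n+1}}{10}.
\]
This is (R1) for stage $n+1$, and it implies $z_{n+1}<\delta_{n+1}$.

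\emph{Step 4: conclusion.} Since $t'<\min\{T,t+2\Delta_n\}$, one of the
inequalities \eqref{e:barriers} fails at $t'$. By Step~3 it is the last one,
so $\phi(t')=\pi-\frac14\delta_n$. Thus $t'-t\geq\frac12\Delta_n$ and
$z_n(t')\leq\frac12\delta_n$, which with Step~3 gives (R3) for stage $n+1$. By
\eqref{e:radius}, \eqref{e:area} and \eqref{e:rotation},
\[
  |x_{n+1}(t')+x_{n+1}(t)|+|x_{n+2}(t')+\rho_nx_n(t)|\leq C\eta_n .
\]
The right hand side is at most $2^{-n}\min\{A_{n+1},A_{n+2}\}$, and
$A_{n+2}=\rho_nA_n$. This gives (R2) for stage $n+1$. The remaining claims are
contained in Steps 1 and~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:blowup}]
The initial condition has the required decay. Starting from $t_N=0$,
Lemma~\ref{l:stage} gives times $t_n<T$ at which the solution is ready for
stage $n$. They increase to a limit $T_\infty\leq1$, and
\begin{equation}\label{e:clock}
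  T_\infty-t\asymp K_n^{-\theta}\qquad\text{for }t\in[t_n,t_{n+1}].
\end{equation}
Let $j\geq N$. On $[0,T_\infty)\setminus[t_j,t_{j+1}]$ we have
$z_j\leq\delta_j$. On $[t_j,t_{j+1}]$ we have $|y_j|\leq CA_j$ and
$\int\omega_jz_j\leq C$. By \eqref{e:tail} and the conservation of $\cE_N$ and
$\cE_{N+1}$, it follows that
\[
  \cE_j\leq CA_j^2\leq CK_j^{-2h_-}\qquad\text{on }[0,T_\infty),
  \text{ for all }j\geq N.
\]
Now let $t\in[t_n,t_{n+1}]$. Lemma~\ref{l:quiet} gives $\cE_j(t)\leq\eta_j^2$
for $j\geq n+3$. Hence $|X(t)|_s\leq C_sK_n^{s-h_-}$ for $s>h_-$. On the other
hand, one of $h_n$ and $h_{n+1}$ equals $h_-$. So by \eqref{e:during} some
component of index $n$, $n+1$ or $n+2$ has modulus at least $cK_n^{-h_-}$.
Therefore both norms in the statement are $\asymp K_n^{s-h_-}$. In particular
$|X|_1$ diverges at $T_\infty$, so $T=T_\infty$, and we conclude by
\eqref{e:clock}.
\end{proof}

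%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}\label{s:proofs}

We first check that blow--up inside the invariant subspace excludes any other
smooth solution.

\begin{lemma}[Uniqueness]\label{l:unique}
Two smooth solutions of \eqref{e:euler} with the same initial condition
coincide on their common interval of existence.
\end{lemma}

\begin{proof}
Let $u$, $\tilde u$ be the two solutions and $w=u-\tilde u$. Since
$\sum_{k\in\La}|k|^{-2}<\infty$, we have $\sum_k|k||u_k|\leq C\|u\|_2$, and the
sums below converge absolutely. The sum
$\sum_{p+q+r=0}(\tilde u_p\cdot q)(w_q\cdot w_r)$ vanishes, because it changes
sign when $q$ and $r$ are exchanged. Therefore
\[
  \frac d{dt}\|w\|_0^2
  \leq2\sum_{p+q+r=0}|w_p|\,|q|\,|u_q|\,|w_r|
  \leq C\|u\|_2\|w\|_0^2 ,
\]
and $w=0$ by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:golden} and~\ref{t:plastic}]
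We read the exponents $h_n=-\log\rho_n/\log\Omega$ from
Table~\ref{tab:constants}. For $\lambda=\ph$ we have $\log\Omega=1.4436\ldots$,
$\rho_0>0.516$ and $0<1-\rho_1<4\cdot10^{-6}$. Hence
\[
  0<h_-<10^{-5},\qquad h_+<0.46 .
\]
For $\lambda=\si$ we have $\log\Omega=1.968\ldots$, $0.957<\rho_0<0.959$ and
$\rho_1>0.228$. Hence
\[
  0.02<h_-<0.03,\qquad h_+<0.76 .
\]
In both cases $\Omega\rho_n>1$. Set $s_*=h_-$ and
$\theta=(1-s_*)/\beta<1/\beta$. Then $1-h_+-\theta$ is larger than
$0.54-1/\beta>0$ in Theorem~\ref{t:golden}, and larger than $0.24-1/\beta>0$ in
Theorem~\ref{t:plastic}.

Let $X$ be the solution given by Proposition~\ref{p:blowup}, and let $u=iv$
with $v$ as in \eqref{e:ansatz}. By Lemma~\ref{l:invariant}, $u$ solves
\eqref{e:euler}. The vectors $a_n$, $b_n$, $f_n$, $g_n$ have length
$\asymp K_n$, and $|V_n|\asymp|W_n|\asymp1$. Thus
\[
  \|u\|_s\asymp|X|_s,\qquad
  \omega_{\max}=\sup_k|k||u_k|\asymp\sup_nK_n\bigl(|x_n|+|y_n|+|z_n|\bigr).
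\]
So $u$ is smooth on $[0,T)$, its initial condition has the stated decay, and
\eqref{e:rates} holds. Uniqueness is Lemma~\ref{l:unique}.
\end{proof}

\begin{remark}
If $u$ is a solution, so is $\varepsilon u(\varepsilon t)$. Hence the initial
condition can be taken arbitrarily small in any given norm $\|\cdot\|_s$.
Moreover, the rule \eqref{e:rule} allows negative powers of $\lambda$.
Therefore the same fields solve the equations on the two--sided lattice
$\{\pm\lambda^n:n\in\Z\}^3$, which is the form in which the model is stated
in \cite{CM18}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
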